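\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor={blue}]{hyperref}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\def\re{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\la{\lambda}
\def\ka{\kappa}
\def\vr{\varphi}
\def\vt{\vartheta}
\def\ve{\varepsilon}
\def\Ga{\Gamma}
\def\Si{\Sigma}
\def\tb{{\widetilde\beta}}

\title{Oscillatory motions from a single flyby}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{70F07, 37N05, 37C29}

\begin{document}
\parskip +3pt

\begin{abstract}
We study the spatial isosceles three body problem on the negative energy
levels above the escape threshold. Alekseev found oscillatory motions and
symbolic dynamics there when the third mass is small. We prove that, for all
masses and on all these levels, the stable and unstable manifolds of parabolic
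infinity are different at their first crossing with the plane of the binary.
The proof rests on an inequality for the impulse that the escaping body gives
to the binary, and it uses no small parameter. It follows that if a level
contains one solution which crosses that plane exactly once, then it has
positive topological entropy and all sixteen combinations of final motions,
with no exceptional values of the parameters. We give explicit ranges where
this applies, one of which includes three equal masses. On the other levels
we get the same conclusion unless all solutions coming from infinity cross the
plane the same number of times, a possibility that we do not exclude.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Consider three bodies in $\re^3$ under Newtonian attraction, with masses
$m_1=m_2$ and $m_3=\mu\in(0,1)$, and total mass $1$. A motion is
{\it isosceles} if the third body stays on the vertical axis and the first
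two, which form the {\it binary}, are symmetric with respect to this axis.
Let $(x,\vr)$ be horizontal polar coordinates of the first body, $z$ the
height of the third body over the binary, and $\rho=\sqrt{x^2+z^2}$. Then
$c=x^2\dot\vr$ is constant. We assume that $c>0$. The equations of motion are
\begin{equation}\label{eq}
\ddot x=\frac{c^2}{x^3}-\frac{\ka}{x^2}-\frac{\mu x}{\rho^3},
\qquad
\ddot z=-\frac z{\rho^3},
\qquad\text{where }\ \ka=\frac{m_1}4=\frac{1-\mu}8 .
\end{equation}
We write $p=\dot x$, $w=\dot z$ and
$$
b=\frac{p^2}2+\frac{c^2}{2x^2}-\frac\ka x,
\qquad
h=\frac{w^2}2-\frac1\rho .
$$
Up to a constant factor, the energy is $E=b+\mu h$.

If $E<-\ka^2/2c^2$ all motions are bounded. We are interested in the range
$-\ka^2/2c^2<E<0$. Here the binary alone, with energy $b=E$, would move on a
Kepler ellipse of eccentricity
$$
e=\sqrt{1+2Ec^2/\ka^2}\in(0,1).
$$
Multiplying lengths by $a$ and time by $a^{3/2}$ changes $(c^2,E)$ into
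$(ac^2,E/a)$. So the dynamics on the three dimensional manifold
$M=\{b+\mu h=E\}$ depends only on $\mu$ and $e$. We call $M$ the
{\it level} $(\mu,e)$. Since $E\ge c^2/2x^2-(\ka+\mu)/x$, the function $x$
lies between two positive constants on $M$, and the flow on $M$ is complete.

Following Chazy \cite{Ch}, we distinguish four {\it final motions} as
$t\to+\infty$, and likewise as $t\to-\infty$. A solution is {\it hyperbolic}
if $|z|\to\infty$ and $|w|$ has a positive limit, and {\it parabolic} if
$|z|\to\infty$ and $w\to0$. It is {\it bounded} if $z$ is bounded, and
{\it oscillatory} if $\limsup|z|=\infty$ and $\liminf|z|<\infty$. A solution
{\it comes from infinity} if $|z|\to\infty$ as $t\to-\infty$. A zero of $z$ is
a {\it crossing}, and a {\it flyby} is a solution with exactly one crossing.

Let $\Si=\{z=0,\ w>0\}\subset M$. We identify downward crossings with upward
ones by the symmetry $(z,w)\mapsto(-z,-w)$. Let $\cE^+\subset\Si$ be the set
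of points with no later crossing and $\cE^-\subset\Si$ the set of points with
no earlier crossing. The {\it return map}
$$
F:\Si-\cE^+\to\Si-\cE^-
$$
sends each crossing to the next one. The sets $\cE^\pm$ are closed disks, and
their boundaries $\Ga^\pm$ are the first intersections with $\Si$ of the stable
and unstable manifolds of parabolic infinity.

We say that a level is {\it quasi-random} if the following hold:
\begin{enumerate}
\item[(a)] All sixteen combinations of a past and a future final motion occur.
\item[(b)] There is $k\ge0$ such that for every $N$ the map $F^{k+1}$ has a
compact invariant set which factors onto the full shift on $N$ symbols.
\end{enumerate}
Return times are bounded on compact sets. Hence (b) implies that the flow has
a compact invariant set with positive topological entropy.

For $\mu=0$ equations \eqref{eq} become the Sitnikov problem, and the classical
result is a perturbation of that case.

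\begin{Theorem}[Sitnikov \cite{Si}, Alekseev \cite{Al}, Moser \cite{Mos}]
\label{T1}\quad

If $e>0$ is small and $\mu$ is small enough in terms of $e$, then the level
$(\mu,e)$ is quasi-random.
\end{Theorem}

The main step is to show that $\Ga^+\ne\Ga^-$, which is done by an expansion
in $e$ at $\mu=0$. Analytic continuation reaches larger eccentricities, at the
price of an unspecified discrete set of exceptions \cite{Mos}. For masses
which are not small, Moeckel \cite{Moe} obtained symbolic dynamics when the
angular momentum is sufficiently small, using passages near triple collision.
Hu, Liu, Ou, Salom\~ao and Yu \cite{HLOSY} study periodic and parabolic
solutions of \eqref{eq} by symplectic methods. In the planar problem,
oscillatory motions without small masses were found in \cite{GMS} (restricted
case) and \cite{GMPS}, in regimes where the third body stays far from the other
two. Paradela and Terracini \cite{PT} treat a restricted isosceles problem by
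variational methods, for almost every angular momentum.

Our first result holds for all values of the parameters. The number $\ka e/c$
in it is the largest radial velocity on the Kepler ellipse $b=E$.

\begin{Theorem}\label{T2}\quad

Let $0<\mu<1$ and $0<e<1$.
\begin{enumerate}
\item\label{t21} Every point of $\cE^+$ satisfies $p>-\ka e/c$.
\item\label{t22} Some point of $\Ga^+$ satisfies $p>\ka e/c$.
\item\label{t23} We have $\Ga^+\ne\Ga^-$. In fact some solution which is
parabolic in the past has at least two crossings.
\end{enumerate}
\end{Theorem}

This has the following consequence for the dynamics.

\begin{Theorem}\label{T3}\quad

Let $0<\mu<1$ and $0<e<1$.
\begin{enumerate}
\item\label{t31} If the level $(\mu,e)$ contains a flyby then it is
quasi-random, with $k=0$.
\item\label{t32} If it contains no flyby, then either it is quasi-random, or
there is an integer $j\ge2$ such that every solution coming from infinity has
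exactly $j$ crossings.
\end{enumerate}
\end{Theorem}

The homoclinic solutions on which Theorem~\ref{T1} is built are flybys. Thus
item~\eqref{t31} extends that theorem to every level where such a homoclinic
solution can exist, with no smallness assumption and no exceptional set.
Levels without flybys are not completely settled here. We know of no level
where the second alternative of item~\eqref{t32} holds, but we have not ruled
it out. Our horseshoes are topological, and we do not claim that $\Ga^+$ and
$\Ga^-$ are transverse.

The hypothesis of item~\eqref{t31} concerns a single solution and can be
checked by hand.

\begin{Theorem}\label{T4}\quad

The level $(\mu,e)$ contains a flyby, and hence is quasi-random, in each of
the following cases:
\begin{enumerate}
\item\label{t41} $4m_3/m_1\le e<1$.
\item\label{t42} $m_3\le m_1$ and $0.99<e^2<1$.
\end{enumerate}
\end{Theorem}

Section~\ref{S2} contains the facts about infinity that we use.
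Theorem~\ref{T2} is proved in section~\ref{S3}, Theorem~\ref{T3} in
section~\ref{S4} and Theorem~\ref{T4} in section~\ref{S5}.

\section{The return map.}\label{S2}

The results of this section are essentially those of McGehee \cite{McG} and
Moser \cite{Mos}. We prove them in the form that we need.

\subsection{The section.}\quad

The coordinates $(x,p)$ identify $\Si$ with the bounded open disk
$\{b-\mu/x<E\}$, on whose boundary $w$ vanishes. The flow is Hamiltonian for
the form $dx\wedge dp+\mu\,dz\wedge dw$. Therefore $F$ is an analytic
diffeomorphism between open subsets of $\Si$ which preserves $dx\wedge dp$.
Let $R(x,p)=(x,-p)$. If $(x(t),z(t))$ is a solution then so is
$(x(-t),-z(-t))$, and hence
$$
\cE^-=R(\cE^+),\qquad RFR=F^{-1}.
$$
Flybys correspond to the points of $\cE^+\cap\cE^-$.

Let $X$ be an upper bound for $x$ on $M$. The function $z$ is strictly concave
while it is positive. So the forward orbit of a point of $\cE^+$ has $w>0$,
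and $w$ decreases to a limit $w_\infty\ge0$. Also $z\to\infty$, because
otherwise $\dot w$ would stay below a negative constant for large $t$. Using
$z$ as a parameter we have $\frac d{dz}\frac{w^2}2=-z/\rho^3$, and therefore
\begin{equation}\label{speed}
\frac1{\sqrt{z^2+X^2}}\le\frac{w^2-w_\infty^2}2\le\frac1z .
\end{equation}

Along any solution, $w^2/2-1/z$ increases while $z$ and $w$ are positive.
Hence a solution is hyperbolic in the future, with no further crossing, as
soon as
\begin{equation}\label{hyp}
z>0,\qquad w>0,\qquad w^2/2>1/z .
\end{equation}
Conversely, the orbit of a hyperbolic point of $\cE^+$ eventually satisfies
\eqref{hyp}. So these points form an open set.

\subsection{The parabolic curve.}\quad

Since $0<e<1$, near the ellipse $b=E$ we can replace $(x,p)$ by the analytic
coordinates $(\vt,b)$, where $\vt\in\re/2\pi\Z$ is the mean anomaly measured
from the pericenter. Changing the sign of $p$ changes the sign of $\vt$. Let
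$\xi=\sqrt{2/z}$. We have
$1/\rho=\frac12\xi^2(1+x^2\xi^4/4)^{-1/2}$. For small $\xi$ and $w$ the
relation $b=E-\mu h$ determines $b$ as an analytic function of $(\xi,w,\vt)$.

Fix a large height $Z$ and let $\xi_0=\sqrt{2/Z}$. Then $(\xi,w,\vt)$ are
coordinates on the part of $M$ where $z\ge Z$ and $|w|\le2\xi_0$. In them
\begin{equation}\label{inf}
\dot\xi=-\tfrac14\xi^3w,\qquad
\dot w=-\tfrac14\xi^4B,\qquad
\dot\vt=\omega+O(\xi^2+w^2),
\end{equation}
where $B=(1+x^2\xi^4/4)^{-3/2}$ and $\omega>0$ is the frequency of the ellipse
$b=E$. The right hand sides are analytic at $\xi=w=0$. Let
$\Pi=\{z=Z,\ w>0\}\subset M$.

\begin{Lemma}\label{L1}\quad

If $Z$ is large there is an analytic function $w_*:\re/2\pi\Z\to(0,\xi_0]$
such that a point of $\Pi$ has a later crossing if $w<w_*(\vt)$, escapes
parabolically with no crossing if $w=w_*(\vt)$, and escapes hyperbolically
with no crossing otherwise.
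\end{Lemma}

\begin{proof}
Write $w=\xi(1+y)$, $r=\xi^{-3}$ and $A=1/(4\dot\vt)$. With $\vt=\vt_0+\tau$,
equations \eqref{inf} become
\begin{equation}\label{ry}
\frac{dr}{d\tau}=3A(1+y),\qquad
\frac{dy}{d\tau}=\frac Ar\,(2y+y^2+1-B),\qquad r(0)=\xi_0^{-3}.
\end{equation}
Let $\ve=1/100$. Let $\vt_0$ vary in a thin complex strip around $\re$, and
let $y$ vary in the open ball of radius $\ve$ of the space of bounded
continuous complex functions on $[0,\infty)$. Solve the first equation for
$r$. If $Z$ is large, then as long as $\operatorname{Re}r\ge\xi_0^{-3}$ we have
$|4\omega A-1|\le\ve$ and $|1-B|\le\ve^2$, and so
$\frac{4\omega}3\frac{dr}{d\tau}$ is within $3\ve$ of $1$. Hence $r$ is
defined for all $\tau\ge0$, and $a=A/r$ satisfies
$\operatorname{Re}a\ge|a|/2$ and $\int_0^\infty|a|=\infty$.

It follows that the solutions of \eqref{ry} with $y$ in the ball are the fixed
points of
$$
(Ty)(\tau)=-\int_\tau^\infty
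\exp\Big(-2\int_\tau^{\tau'}a\Big)\,a\,(y^2+1-B)\,d\tau' .
$$
We have $\|Ty\|\le2\ve^2\le\ve/4$. The map $T$ is bounded and each value
$(Ty)(\tau)$ is holomorphic in $(y,\vt_0)$, so $T$ is holomorphic. By Cauchy's
estimate it contracts the closed ball of radius $\ve/4$ by the factor $1/3$.
So it has a unique fixed point, which is holomorphic and $2\pi$-periodic in
$\vt_0$, and real for real $\vt_0$. Define $w_*(\vt_0)=\xi_0(1+y(0))$.

The real solution so obtained has $\xi\to0$ and $w\to0$, so it is parabolic.
Conversely, if a point of $\Pi$ escapes parabolically with no crossing, then
\eqref{speed} gives $-\ve/4\le y\le0$ along its forward orbit. Thus these
points form exactly the graph of $w_*$.

Every other point of $\Pi$ either has a later crossing or escapes
hyperbolically with no crossing, and both conditions are open. The first holds
for small $w$ by \eqref{speed}, and the second holds for $w>\xi_0$ by
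\eqref{hyp}. The lemma follows because each side of the graph in the annulus
$0<w<2\xi_0$ is connected.
\end{proof}

The backward flow maps $\Pi$ by an analytic diffeomorphism onto an open subset
of $\Si$ which contains $\cE^+$. It takes the graph of $w_*$ to an analytic
Jordan curve $\Ga^+$, which is the set of parabolic points of $\cE^+$. The set
$\cE^+$ is closed in $\Si$, and $w^2\ge2/X$ on it by \eqref{speed}, so it is
compact. It has interior points and its frontier is $\Ga^+$. Therefore $\cE^+$
is the closed disk bounded by $\Ga^+$. We put $\Ga^-=R(\Ga^+)$.

\subsection{Long excursions.}\quad

Let $V^+\subset\Si$ be the image of the annulus $\{0<w<2\xi_0\}\subset\Pi$. We
carry over to $V^+$ the coordinates $\vt$ and $\beta=w_*(\vt)-w$. On
$V^-=R(V^+)$ we use the coordinates $\theta=-\vt\circ R$ and
$\alpha=\beta\circ R$. Then
$$
\cE^+\cap V^+=\{\beta\le0\},\qquad \cE^-\cap V^-=\{\alpha\le0\}.
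$$

\begin{Lemma}\label{L2}\quad

The map $F$ sends $\{\beta>0\}$ into $\{\alpha>0\}$, and there
$\theta\circ F=\vt+\Delta$ modulo $2\pi$, for a continuous positive function
$\Delta$. As $\beta\to0^+$ we have $\Delta\to\infty$ and $\alpha\circ F\to0$,
and the maximum of $z$ before the next crossing tends to $\infty$. These
limits are uniform in $\vt$.
\end{Lemma}

\begin{proof}
Let $\beta(q)>0$. The orbit of $q$ rises above the height $Z$ and comes back.
While $z\ge Z$ we have $w^2/2\le\int_Z^\infty v^{-2}dv$, that is
$|w|\le\xi_0$, and so \eqref{inf} applies. Let $\Delta(q)$ be the increase of
$\vt$ during this time. The orbit of $RF(q)$ runs through the same excursion
backwards. This gives $\alpha(F(q))>0$, the formula for $\theta\circ F$, and
$\Delta\circ RF=\Delta$.

By continuous dependence and the compactness of $\Ga^+$, the duration and the
height of the excursion tend uniformly to $\infty$ as $\beta\to0^+$. Hence so
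does $\Delta$. On the other hand $\Delta$ extends continuously by zero to the
circle $w=0$, so it is bounded on $\{\beta\ge\delta\}$ for each $\delta>0$.
Since $\Delta\circ RF=\Delta$, we get $\alpha\circ F=\beta\circ RF\to0$.
\end{proof}

\section{No connection at the first crossing.}\label{S3}

In this section we prove Theorem~\ref{T2}. We rescale so that $c^2=\ka$, and
then $\ka e/c=ce$. Let
$$
\la=\mu/\ka=4m_3/m_1 .
$$

\subsection{The angle as time.}\label{ss31}\quad

We use the variables of the classical lunar theory of Clairaut and Laplace.
The independent variable is $\vr$, primes denote $d/d\vr$, and
$$
u=\frac1x,\qquad s=\frac zx,\qquad g=\frac{x^3}{\rho^3}=(1+s^2)^{-3/2}.
$$
Since $\dot\vr=cu^2$, we have $cu'=-p$ and $cs'=xw-zp$. Equations \eqref{eq}
give
\begin{align}
u''+u&=1+\la g,\label{eu}\\
s''+s&=(1-8g)\,z,\label{es}\\
c\,w'&=-s\,g.\label{ew}
\end{align}
Let $\zeta=u-1-iu'=u-1+ip/c$. Then
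\begin{equation}\label{ez}
\zeta'=i\zeta-i\la g,\qquad |\zeta|^2=1+2b/\ka=e^2-2\la h .
\end{equation}

Consider the forward orbit of a point of $\cE^+$. We take $\vr=0$ at this
point, and denote initial values by the subscript $0$. As $x$ is bounded, both
$\vr$ and $s$ tend to $\infty$. Define
$$
C=\int_0^\infty g\cos\vr\,d\vr,\qquad S=\int_0^\infty g\sin\vr\,d\vr .
$$
These integrals converge absolutely, because by \eqref{ew}
\begin{equation}\label{tail}
\int_{\psi}^\infty g\,d\vr<\frac{c\,w(\psi)}{\sqrt3}
\qquad\text{whenever $s>\sqrt3$ on $(\psi,\infty)$.}
\end{equation}
By \eqref{ez} the limit $\zeta_\infty=\lim_{\vr\to\infty}\zeta\exp(-i\vr)$
exists, and
\begin{equation}\label{jump}
u_0-1+ip_0/c=\zeta_\infty+\la(S+iC),\qquad
|\zeta_\infty|^2=e^2-\la w_\infty^2 .
\end{equation}

\begin{Lemma}\label{L3}\quad

On $\Ga^+$ the function $\zeta_\infty$ takes every value of modulus $e$.
\end{Lemma}

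\begin{proof}
By \eqref{jump} we have $|\zeta_\infty|=e$ on $\Ga^+$. For $q\in\Ga^+$ let
$\vr_Z(q)$ and $\zeta_Z(q)$ be the values of $\vr$ and $\zeta$ when the orbit
reaches the height $Z$. They are continuous in $q$. By \eqref{ez},
\eqref{tail} and \eqref{speed}, $\zeta_Z\exp(-i\vr_Z)$ converges to
$\zeta_\infty$ uniformly on $\Ga^+$ as $Z\to\infty$. So $\zeta_\infty$ is
continuous, and for large $Z$ the two loops have the same winding number
around $0$.

The factor $\exp(-i\vr_Z)$ does not wind, because $\vr_Z$ is a continuous real
function. By Lemma~\ref{L1} the mean anomaly at the height $Z$ is a parameter
on $\Ga^+$. In this parameter $\zeta_Z$ is uniformly close, for large $Z$, to
the restriction of $\zeta$ to the ellipse $b=E$, which is a homeomorphism onto
the circle $|\zeta|=e$. Thus $\zeta_\infty$ has degree $\pm1$ and is onto.
\end{proof}

\subsection{The impulse on the binary.}\quad

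The next lemma is the main step. The value $s=\sqrt3$, at which the right hand
side of \eqref{es} changes sign, is the equilateral configuration. We compare
the parts of $C$ before and after that configuration.

\begin{Lemma}\label{L4}\quad

For every point of $\cE^+$ we have
$$
C>-\frac{2c\,h_0}{\sqrt3\,w_0}
\qquad\text{and}\qquad
S>-\frac{c\,w_0}{\sqrt3}.
$$
In particular, if $h_0\le0$ then $C>0$.
\end{Lemma}

\begin{proof}
Let $\sigma=s'(0)=x_0w_0/c>0$. If $0\le s\le\sqrt3$ then $g\ge1/8$, and by
\eqref{es}
\begin{equation}\label{conc}
s''+s\le0 .
\end{equation}
Suppose that $s'\le0$ at a moment when $0<s\le\sqrt3$. Since $s$ stays
positive, \eqref{conc} shows that $s$ decreases from then on. This contradicts
$s\to\infty$. So there is a unique $\vr_1$ with $s(\vr_1)=\sqrt3$. We have
$s>\sqrt3$ on $(\vr_1,\infty)$, and $0<s'\le\sigma$ on $[0,\vr_1]$.

On $[0,\min(\vr_1,\pi/2)]$ the function $s'\sin\vr-s\cos\vr$ starts at $0$ and
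has derivative $(s''+s)\sin\vr\le0$, so it is nonpositive. At $\vr=\pi/2$ this
would give $s'\le0$. Hence $\vr_1<\pi/2$. It also follows that $s/\sin\vr$ is
nonincreasing, so that $s\le\sigma\sin\vr$ on $[0,\vr_1]$. In particular
$\sigma\sin\vr_1\ge\sqrt3$. With $v=\sigma\sin\vr$ we obtain
\begin{equation}\label{before}
\int_0^{\vr_1}g\cos\vr\,d\vr
\ge\frac1\sigma\int_0^{\sqrt3}\frac{dv}{(1+v^2)^{3/2}}
=\frac{\sqrt3}{2\sigma}.
\end{equation}
By \eqref{ew} and $s'\le\sigma$,
$$
c\,w_0-c\,w(\vr_1)=\int_0^{\vr_1}s\,g\,d\vr
\ge\frac1\sigma\int_0^{\sqrt3}\frac{s\,ds}{(1+s^2)^{3/2}}=\frac1{2\sigma}.
$$
Then \eqref{tail} gives
\begin{equation}\label{after}
\int_{\vr_1}^\infty g\,d\vr<\frac1{\sqrt3}\Big(c\,w_0-\frac1{2\sigma}\Big).
\end{equation}
Subtracting \eqref{after} from \eqref{before},
$$
C>\frac1{\sqrt3}\Big(\frac2\sigma-c\,w_0\Big)
=\frac c{\sqrt3\,w_0}\Big(\frac2{x_0}-w_0^2\Big)
=-\frac{2c\,h_0}{\sqrt3\,w_0}.
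$$
The bound for $S$ follows from \eqref{after}, because $\sin\vr\ge0$ on
$[0,\vr_1]$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}.}\quad

Take a point of $\cE^+$. If $h_0>0$ then $|p_0|/c\le|\zeta(0)|<e$ by
\eqref{ez}. If $h_0\le0$ then $C>0$, and by \eqref{jump}
$$
p_0/c=\operatorname{Im}\zeta_\infty+\la C>-e .
$$
This proves item~\eqref{t21}.

By Lemma~\ref{L3} there is $q\in\Ga^+$ with $\zeta_\infty=ie$. For this point
\eqref{jump} reads
\begin{equation}\label{q}
u_0=1+\la S,\qquad p_0/c=e+\la C .
\end{equation}
We claim that $h_0<0$. By \eqref{ez} we have
$e^2-2\la h_0\ge(e+\la C)^2\ge e^2+2e\la C$. Together with Lemma~\ref{L4} this
gives
$$
h_0\le-eC<\frac{2ec}{\sqrt3\,w_0}\,h_0 .
$$
Suppose that $h_0\ge0$. Then the last inequality forces $h_0>0$ and
$w_0<2c/\sqrt3$. Since $h_0=w_0^2/2-u_0$ and $c^2=\ka<1/8$, we get
$$
u_0<\tfrac12w_0^2<\tfrac23\ka<\tfrac1{12}.
$$
But by \eqref{q} and the second inequality of Lemma~\ref{L4},
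$$
u_0>1-\frac{\la c\,w_0}{\sqrt3}>1-\tfrac23\la\ka=1-\tfrac23\mu>\tfrac13 .
$$
This contradiction proves the claim. Now Lemma~\ref{L4} gives $C>0$, and
$p_0>ce$ by \eqref{q}. This is item~\eqref{t22}.

The point $R(q)$ belongs to $\Ga^-$ and has $p<-ce$. By item~\eqref{t21} it is
not in $\cE^+$, which proves item~\eqref{t23}. \qed

\section{Homoclinic points and symbolic dynamics.}\label{S4}

\subsection{A topological horseshoe.}\quad

We follow the construction of Alekseev and Moser. In place of transversality
we use the stretching of paths, as in \cite{KY} and \cite{PZ}.

\begin{Lemma}\label{L5}\quad

Let $I\subset\re$ be a compact interval of length less than $2\pi$, with end
points $\theta_1\ne\theta_2$ in either order, and let
$Q=\{\theta\in I,\ |\alpha|\le\delta\}\subset V^-$, with $\delta>0$. Suppose
that $F^k$ is defined on $Q$ and that $F^k(Q)\subset V^+$. Suppose also that
$\tb=\beta\circ F^k$ satisfies
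$$
\tb<0\ \text{ on }\{\theta_1\}\times(0,\delta],\qquad
\tb>0\ \text{ on }\{\theta_2\}\times[-\delta,\delta].
$$
Then the level is quasi-random, with this value of $k$.
\end{Lemma}

\begin{proof}
Let $Q^+=\{q\in Q\,|\,\tb(q)>0\}$ and $H=F^{k+1}|_{Q^+}$. Lift $\vt\circ F^k$
to a real function on $Q$ and add $\Delta\circ F^k$ to it. By Lemma~\ref{L2}
we obtain a continuous lift $\Theta:Q^+\to\re$ of $\theta\circ H$. It tends
uniformly to $+\infty$ as $\tb\to0$, and it is bounded where $\tb$ is bounded
away from $0$. So the sets
$$
Q_n=\{q\in Q^+\,|\,\Theta(q)\in I+2\pi n\}
$$
are compact and pairwise disjoint, and $\tb\to0$ uniformly on $Q_n$ as
$n\to\infty$. By Lemma~\ref{L2} again, there is $n_*$ such that for $n\ge n_*$
we have $H(Q_n)\subset Q\cap\{\alpha>0\}$, and $\Theta<\min I+2\pi n$ on the
side $\theta=\theta_2$. All the symbols $n$, $n_i$ below are integers
$\ge n_*$.

Say that a path in $Q$ is {\it long} if it joins the side $\theta=\theta_2$ to
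a point where $\tb\le0$. Follow a long path from that side up to the first
zero of $\tb$. Along it $\Theta$ starts below $I+2\pi n$ and tends to
$+\infty$. Hence it has a subpath in $Q_n$ whose image under $H$ joins the
sides $\theta=\theta_1$ and $\theta=\theta_2$ inside $Q\cap\{\alpha>0\}$. This
image is again long, and it meets both of the compact sets
$$
K_{\rm par}=Q\cap\{\tb=0\},\qquad K_{\rm hyp}=Q\cap\{\theta=\theta_1\}.
$$
By induction, given a long path, symbols $n_0,\dots,n_j$ and one of these two
sets $K$, there is a point $q$ on the path such that
\begin{equation}\label{word}
H^i(q)\in Q_{n_i}\ \text{ for }0\le i\le j,
\qquad H^{j+1}(q)\in K .
\end{equation}
These conditions define compact sets, and $H$ is injective. Taking nested
intersections we find orbits of $H$ with any prescribed itinerary of the
following kinds: bi-infinite; infinite to the right and starting on a given
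long path; infinite to the left and ending in $K_{\rm par}$ or in
$K_{\rm hyp}$, as we choose.

In particular, the points whose full $H$-orbit stays in
$Q_{n_*}\cup\dots\cup Q_{n_*+N-1}$ form a compact invariant set, which the
itinerary maps continuously onto the full shift on $N$ symbols. This is
property (b).

For property (a) we prescribe the two ends separately. An infinite constant
tail of symbols gives a bounded motion in that direction of time. A tail with
$n_i\to\infty$ gives infinitely many crossings and, by Lemma~\ref{L2},
unbounded heights, so the motion is oscillatory. An orbit that ends in
$K_{\rm par}$ is parabolic in the future. An orbit that ends in $K_{\rm hyp}$
does so at a point with $\alpha>0$, where $\tb<0$, so it is hyperbolic in the
future.

Finally, $\tb(\theta_1,0)\le0$ by continuity. So the segment $\alpha=0$ is a
long path, and its points are parabolic in the past. The segment from
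$(\theta_2,-\delta)$ to $(\theta_1,0)$ is also long. Its points are hyperbolic
in the past, except for the last one, which lies in no $Q_n$. Together with
\eqref{word} and its infinite versions, this gives the sixteen combinations.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}.}\quad

We use the classical area argument. Suppose that the iterates of $\cE^-$ never
meet $\cE^+$. Then they are all defined. They are pairwise disjoint, because
$F$ is injective and its image misses $\cE^-$. This is impossible, since they
have the same positive area and $\Si$ is bounded.

Let $k\ge0$ be the first integer for which $D=F^k(\cE^-)$ meets $\cE^+$. The
level contains a flyby if and only if $k=0$. The map $F^k$ is defined on a
neighborhood of $\cE^-$, and $D$ is the closed disk bounded by the analytic
Jordan curve $\gamma=F^k(\Ga^-)$. It has the same area as $\cE^+$.

If $D=\cE^+$, then every solution coming from infinity has exactly $k+1$
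crossings, and $k\ge1$ by item~\eqref{t23} of Theorem~\ref{T2}. So both items
of Theorem~\ref{T3} follow if we show that Lemma~\ref{L5} applies when
$D\ne\cE^+$.

In that case neither disk contains the other, because their areas are equal.
Then $\gamma$ is not contained in $\cE^+$. Also $\gamma$ meets $\cE^+$, since
otherwise the connected set $\cE^+$, which meets $D$, would lie inside $D$.
Thus $\gamma$ and $\Ga^+$ are different analytic Jordan curves which
intersect, and they have finitely many common points. These correspond to the
zeros of $\theta\mapsto\tb(\theta,0)$, where $\tb=\beta\circ F^k$.

\noindent{\it Case 1: the function changes sign at one of its zeros.}

Take $\theta_1$ and $\theta_2$ close to that zero and on opposite sides of it,
with $\tb(\theta_1,0)<0<\tb(\theta_2,0)$. The hypotheses of Lemma~\ref{L5}
hold for small $\delta$.

\noindent{\it Case 2: there is no change of sign.}

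Since $\gamma$ has a point outside $\cE^+$, it misses the interior of $\cE^+$.
This interior is connected and is not contained in $D$, so it is disjoint from
$D$. Let $\theta_1$ be one of the zeros. Near $(\theta_1,0)$ we have $\tb\ge0$
for $\alpha\le0$. As $d\tb\ne0$, it follows that $\partial_\theta\tb=0$ and
$\partial_\alpha\tb<0$ at $(\theta_1,0)$. Take $\theta_2\ne\theta_1$ close to
$\theta_1$, so that $\tb(\theta_2,0)>0$. Again the hypotheses of
Lemma~\ref{L5} hold for small $\delta$. \qed

\section{Levels with flybys.}\label{S5}

A point of $\cE^+$ with $p=0$ is fixed by $R$, so its orbit is a flyby. To
prove Theorem~\ref{T4} we exhibit such a point in each case. Recall that
$\la=4m_3/m_1$.

\subsection{Proof of item~\eqref{t41}: a barrier for the binary.}\quad

Take $c^2=\ka$ as in \S\ref{ss31}. Start at $z=0$ with $u_0=1+\la$ and
$p_0=0$. By \eqref{ez} we have $h_0=(e^2-\la^2)/2\la\ge0$, so this defines a
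point of $\Si$. By \eqref{eu},
$$
u(\vr)-u_0=\la\int_0^\vr(g(\tau)-1)\sin(\vr-\tau)\,d\tau ,
$$
and hence $x>x_0$ for small $t>0$. As long as $x>x_0$ and $w>0$, the function
$$
L=\frac{w^2}2-\frac1{\sqrt{z^2+x_0^2}}
$$
has derivative $zw\,[(z^2+x_0^2)^{-3/2}-\rho^{-3}]>0$. So at a first positive
time where $x=x_0$ or $w=0$ we would have $L>h_0\ge0$. This excludes $w=0$. If
$x=x_0$ then $h=L>h_0$, and conservation of energy gives $b(x_0,p)<b(x_0,0)$,
which is impossible. Therefore $w>0$ for all $t>0$, and the point is in
$\cE^+$. \qed

\subsection{Proof of item~\eqref{t42}: comparable masses.}\quad

Here $\la\le4$ and $\mu\le1/3$, so that $\ka+\mu\le5/12$. Rescale so that
$c^2=\ka/10$, and start at $z=0$ with $x_0=1$ and $p_0=0$. The definition of
$e$ gives $e^2=0.81+\la h_0/5$. Hence $h_0>9/40$ and $w_0^2/2>49/40$.

The inequalities
\begin{equation}\label{boot}
x\ge\tfrac1{10},\qquad\rho\ge1,\qquad w\ge\sqrt{6/5}
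\end{equation}
hold for small $t\ge0$. For the second one, note that at $t=0$ the function
$\rho^2/2$ has first derivative $0$ and second derivative at least
$w_0^2-\ka-\mu>0$.

Consider an interval $[0,T]$ on which \eqref{boot} holds and $z\le5/3$. There
$\ddot x<0$ by \eqref{eq}, so $p\le0$, $x\le1$ and
$\dot b=-\mu xp/\rho^3\ge0$. In particular $b>-\ka$, and
$$
\frac{d^2}{dt^2}\,\frac{x^2}2=2b+\frac\ka x-\frac{\mu x^2}{\rho^3}
\ge-\ka-\mu\ge-\frac5{12}.
$$
Since $t^2\le\frac56z^2$, we get
$$
x^2\ge1-\tfrac{25}{72}z^2\ge\tfrac{23}{648}>\tfrac1{100},
\qquad
\rho^2\ge1+\tfrac{47}{72}z^2\ge1+\tfrac{16}{25}z^2 .
$$
Therefore
$$
\frac{w^2}2>\frac{49}{40}
-\int_0^{5/3}\frac{v\,dv}{(1+\frac{16}{25}v^2)^{3/2}}
=\frac{49}{40}-\frac58=\frac35 .
$$
So the three inequalities \eqref{boot} are strict on $(0,T]$, and they persist
until $z$ reaches $5/3$. At that moment $w^2/2>3/5=1/z$. By \eqref{hyp} the
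initial point is in $\cE^+$. \qed

\end{document}
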